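\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks, linkcolor={blue}, citecolor={red}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{{\mathds 1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\VTr}{\underline{\mathrm{Tr}}}

\title[Kinetic energy of 2-d homogeneous materials in a magnetic field]
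{A short proof of the kinetic energy reduction for two-dimensional
homogeneous materials in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gontier, Lahbabi and Maichine reduced the kinetic energy of a homogeneous
slab in a perpendicular magnetic field to a one--dimensional functional.
The known proofs first classify the admissible states. We give a short proof
with no classification: we take the partial trace of the Pauli principle over
a unit square, and the optimal state is a telescoping sum. The same argument
applies to electrons with spin.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A slab which is homogeneous in the directions $x_1,x_2$ is the simplest model
of a two--dimensional material. For states with this symmetry, Density
Functional Theory reduces to a problem on the $x_3$--axis. Gontier, Lahbabi and
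Maichine showed this first without magnetic field~\cite{GLM21}, and then with a
constant perpendicular field $(0,0,b)$, $b\neq0$~\cite{GLM23}. Our aim is to
simplify the proof of the second result.

We recall its statement. In the gauge $\bA=(0,bx_1,0)$, the kinetic energy
operator on $L^2(\R^3)$ is
\[
  \bL_3^\bA:=\bL_2^\bA-\partial_{x_3}^2,\qquad
  \bL_2^\bA:=-\partial_{x_1}^2+(-\ri\partial_{x_2}+bx_1)^2,
\]
and the magnetic translations are the unitary operators
\[
  (\fm_\bR f)(\bx):=\re^{-\ri bR_1x_2}f(x_1-R_1,x_2-R_2,x_3),\qquad \bR\in\R^2.
\]
The trace per unit surface is
$\VTr(\gamma):=\lim_{L\to\infty}L^{-2}\,\Tr(\1_{\Gamma_L}\gamma\1_{\Gamma_L})$,
where $\Gamma_L:=[-\frac L2,\frac L2]^2\times\R$. The admissible states, which
act on $L^2(\R^3)$, and the reduced states, which act on $L^2(\R)$, form the sets
\begin{align*}
  \cP^\bA&:=\left\{0\le\gamma\le1:\ \VTr(\gamma)<\infty,\
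     \gamma\text{ commutes with }\bL_2^\bA\text{ and all }\fm_\bR\right\},\\
  \cG&:=\left\{G\ge0:\ \Tr(G)<\infty\right\}.
\end{align*}
The main theorem of~\cite{GLM23}, stated in full as
Theorem~\ref{th:reduction} below, compares the energies on these two sets. For
every representable density $\rho=\rho(x_3)$, it gives
\begin{equation}\label{eq:main}
  \boxed{\inf_{\substack{\gamma\in\cP^\bA\\ \rho_\gamma=\rho}}
     \frac12\VTr(\bL_3^\bA\gamma)
  =\inf_{\substack{G\in\cG\\ \rho_G=\rho}}
     \left\{\frac12\Tr(-\Delta_1G)+\Tr(F(b,G))\right\}.}
\end{equation}
Here $\Delta_1$ is the Laplacian on $\R$ and, with $\{x\}:=x-\lfloor x\rfloor$,
\[
  F(b,g):=\pi g^2+\frac{b^2}{4\pi}\left\{\frac{2\pi g}{b}\right\}
     \left(1-\left\{\frac{2\pi g}{b}\right\}\right)
\]
is the kinetic energy density of two--dimensional magnetic Thomas--Fermi
theory~\cite{LSY95}.

\medskip

We know of two proofs of~\eqref{eq:main}, and both rest on a classification of
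the states. The one in~\cite{GLM23} uses the Moyal identity to show that the
magnetic translations act irreducibly on each Landau level. It then applies
Schur's lemma and lifts the conclusion to three dimensions. This writes each
$\gamma\in\cP^\bA$ as $\sum_n\bP_n\otimes\gamma_n$, where $\bP_n$ are the Landau
projectors. The reduced state is built from the $\gamma_n$, and a bathtub problem
is solved for each of its eigenvalues. Garc\'ia-Cervera, Lahbabi and
Maichine~\cite{GCLM25} use a more general classification, which does not require
commutation with $\bL_2^\bA$. They also study tilted fields, which we do not
consider.

Our observation is that no classification is needed. We define $G$ directly, as
the partial trace of $\gamma$ over a unit square. The first $n$ Landau levels
contain $nb/2\pi$ states per unit surface, so the Pauli principle bounds their
contribution to the operator $G$ by the constant $nb/2\pi$. Hence at least
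$\Tr(G-nb/2\pi)_+$ electrons per unit surface lie in the higher levels. Summing
over $n$ gives the lower bound, and a telescoping sum gives equality for all $n$
at once. Irreducibility, Schur's lemma, the decomposition of $\gamma$ and the
bathtub principle all drop out. Apart from basic facts on traces and the Fourier
transform, the only result we quote is the spectrum of the harmonic oscillator.

Several ingredients are borrowed. The count of states in a Landau level goes back
to Landau~\cite{Landau30}. Bounding occupation numbers by the density of states is
the idea of Li and Yau~\cite{LiYau83}, used with a magnetic field in~\cite{ELV00}.
Writing the energy as a sum over spectral tails comes from Rumin's
method~\cite{Rumin11}, which Frank and Olofsson~\cite[Section~2.1]{FO11} applied
to the Landau operator. Finally, our reduced state and our optimal state coincide
with those of~\cite{GLM23}, see Remark~\ref{rem:comparison}.

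\medskip

Section~\ref{sec:partial} introduces the partial trace, and
Section~\ref{ssec:proof} proves the theorem. The rest is not needed for the proof:
Section~\ref{ssec:noncommuting} removes the commutation with $\bL_2^\bA$, and
Section~\ref{sec:spin} includes the spin.

\section{Partial trace of states commuting with magnetic translations}
\label{sec:partial}

Complex conjugation changes $b$ into $-b$, and $F$ is even in $b$, so we assume
$b>0$. We set
\[
  c:=\frac{b}{2\pi},\qquad Q:=[-\tfrac12,\tfrac12]^2,\qquad
  \Gamma:=Q\times\R,\qquad x_+:=\max\{x,0\}.
\]
An operator $T$ on $L^2(\R^2)$ is identified with $T\otimes1$ on
$L^2(\R^3)=L^2(\R^2)\otimes L^2(\R)$.

\subsection{Landau levels}

The following fact is classical. We include its proof for completeness.

\begin{proposition}\label{prop:Landau}
The spectral decomposition of $\bL_2^\bA$ on $L^2(\R^2)$ has the form
$\sum_{n\ge0}b(2n+1)\bP_n$. Each projector $\bP_n$ commutes with the magnetic
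translations and satisfies $\Tr(\1_Q\bP_n\1_Q)=c$.
\end{proposition}

\begin{proof}
Let $(\varphi_n)_{n\ge0}$ be the orthonormal Hermite basis of $L^2(\R)$ with
$(-\partial_x^2+b^2x^2)\varphi_n=b(2n+1)\varphi_n$. The Fourier transform in $x_2$
turns $\bL_2^\bA$ into the family of shifted oscillators
$-\partial_{x_1}^2+b^2(x_1+k/b)^2$, $k\in\R$. This gives the decomposition, with
$\bP_n=V_nV_n^*$, where $V_n:L^2(\R)\to L^2(\R^2)$ is the isometry with kernel
$(2\pi)^{-1/2}\re^{\ri kx_2}\varphi_n(x_1+k/b)$. Computing a Hilbert--Schmidt norm,
we get
\[
  \Tr(\1_Q\bP_n\1_Q)=\|\1_QV_n\|_\HS^2
  =\frac1{2\pi}\int_Q\int_\R|\varphi_n(x_1+k/b)|^2\,\rd k\,\rd x_1\rd x_2=c.
\]
Finally, $\fm_\bR$ commutes with $-\ri\partial_{x_1}$ and
$-\ri\partial_{x_2}+bx_1$, hence with $\bL_2^\bA$ and its spectral projectors.
\end{proof}

\subsection{Partial trace over a unit square}

We call an operator $\eta$ on $L^2(\R^3)$ \emph{homogeneous} if it is bounded,
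nonnegative, and commutes with all $\fm_\bR$. Its density $\rho_\eta$, with values
in $[0,\infty]$, is characterized by
$\Tr(\1_\Omega\eta\1_\Omega)=\int_\Omega\rho_\eta$ for Borel sets $\Omega$. Since
$\fm_\bR\1_\Omega\fm_\bR^*=\1_{\Omega+\bR}$, the density depends only on $x_3$, and
\[
  \VTr(\eta)=\int_\R\rho_\eta=\Tr(\1_\Gamma\eta\1_\Gamma).
\]
Fix an orthonormal basis $(e_i)$ of $L^2(Q)\subset L^2(\R^2)$. We define the
operator $G_\eta\ge0$ on $L^2(\R)$ by
\begin{equation}\label{eq:def:G}
  \langle\psi,G_\eta\psi\rangle
  :=\sum_i\langle e_i\otimes\psi,\eta\,(e_i\otimes\psi)\rangle,
\end{equation}
whenever this quadratic form is bounded. The map $\eta\mapsto G_\eta$ is additive
and preserves inequalities. Proposition~\ref{prop:Landau} says that
$\sum_i\langle e_i,\bP_ne_i\rangle=c$, so
\begin{equation}\label{eq:product}
  G_{\bP_n\otimes B}=cB\qquad\text{for every bounded }B\ge0\text{ on }L^2(\R).
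\end{equation}

\begin{proposition}\label{prop:density}
Let $\eta$ be homogeneous. If $\VTr(\eta)<\infty$, then $G_\eta$ is defined.
Whenever $G_\eta$ is defined, $\rho_{G_\eta}=\rho_\eta$ and
$\Tr(G_\eta)=\VTr(\eta)$.
\end{proposition}

\begin{proof}
For $\|\psi\|=1$, the family $(e_i\otimes\psi)$ is orthonormal in $L^2(\Gamma)$, so
the sum in~\eqref{eq:def:G} is at most $\VTr(\eta)$. If $(\psi_j)$ is an
orthonormal basis of $L^2(I)$, for a Borel set $I\subset\R$, then
$(e_i\otimes\psi_j)$ is one of $L^2(Q\times I)$. Summing~\eqref{eq:def:G} over the
$\psi_j$ gives
$\Tr(\1_IG_\eta\1_I)=\Tr(\1_{Q\times I}\,\eta\,\1_{Q\times I})=\int_I\rho_\eta$.
\end{proof}

\subsection{Kinetic energy per unit surface}

Energies take values in $[0,\infty]$ and have their usual meaning. If $\gamma$ is
homogeneous, and $T\ge0$ is self-adjoint and commutes with all $\fm_\bR$, then
\begin{equation}\label{eq:def:energy}
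  \VTr(T\gamma):=\sup_{N>0}\VTr\big(T_N^{1/2}\gamma\,T_N^{1/2}\big),
  \qquad T_N:=T\,\1(T\le N),
\end{equation}
and similarly for $\Tr(-\Delta_1G)$. As in~\cite{GLM23}, $\VTr(\bL_3^\bA\gamma)$ is
the sum of $\VTr(\bL_2^\bA\gamma)$ and $\VTr(-\partial_{x_3}^2\gamma)$ (see also
Remark~\ref{rem:additive}). We express it with the projectors
\[
  \Pi_n:=\sum_{m\ge n}\bP_m,\qquad n\ge0.
\]
A state $\gamma\in\cP^\bA$ commutes with every $\bP_m$, so $\Pi_n\gamma$ is
homogeneous and $\Pi_n\gamma\le\gamma$.

\begin{proposition}\label{prop:energy}
For every $\gamma\in\cP^\bA$,
\begin{equation}\label{eq:layers:gamma}
  \frac12\VTr(\bL_3^\bA\gamma)
  =\frac12\Tr(-\Delta_1G_\gamma)+\frac b2\Tr(G_\gamma)
   +b\sum_{n\ge1}\VTr(\Pi_n\gamma).
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:def:G}, $G_{(1\otimes B)\gamma(1\otimes B)}=BG_\gamma B$ for every
bounded $B\ge0$. Taking traces with $B=(-\Delta_1)_N^{1/2}$ gives
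$\VTr(-\partial_{x_3}^2\gamma)=\Tr(-\Delta_1G_\gamma)$. For the other part, we
rearrange a series with nonnegative terms:
\[
  \frac12\VTr(\bL_2^\bA\gamma)
  =\sum_{m\ge0}\Big(\frac b2+bm\Big)\VTr(\bP_m\gamma)
  =\frac b2\VTr(\gamma)+b\sum_{n\ge1}\VTr(\Pi_n\gamma).\qedhere
\]
\end{proof}

\section{Reduction of the kinetic energy, and an extension}

\subsection{Proof of the reduction}\label{ssec:proof}

We can now prove~\cite[Theorem~3.1]{GLM23}.

\begin{theorem}[Gontier, Lahbabi, Maichine]\label{th:reduction}
If $\gamma\in\cP^\bA$, then $G:=G_\gamma$ belongs to $\cG$, has density
$\rho_G=\rho_\gamma$, and satisfies
\begin{equation}\label{eq:inequality}
  \frac12\VTr(\bL_3^\bA\gamma)\ge\frac12\Tr(-\Delta_1G)+\Tr(F(b,G)).
\end{equation}
Moreover, every $G\in\cG$ arises in this way from some $\gamma\in\cP^\bA$ which
makes~\eqref{eq:inequality} an equality. Consequently, \eqref{eq:main} holds.
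\end{theorem}

\begin{proof}
Writing $x\ge0$ as $\ell+t$, with $\ell=\lfloor x\rfloor$ and $t=\{x\}$, we find
\begin{equation}\label{eq:scalar}
  x+2\sum_{n\ge1}(x-n)_+=\ell^2+2\ell t+t=x^2+\{x\}(1-\{x\}).
\end{equation}
At $x=g/c$, after multiplication by $bc/2$, this reads
$F(b,g)=\frac b2g+b\sum_{n\ge1}(g-nc)_+$. Hence, for $G\in\cG$,
\begin{equation}\label{eq:layers:G}
  \Tr(F(b,G))=\frac b2\Tr(G)+b\sum_{n\ge1}\Tr(G-nc)_+.
\end{equation}
We compare~\eqref{eq:layers:gamma} and~\eqref{eq:layers:G} term by term.

Let $\gamma\in\cP^\bA$ and $G:=G_\gamma$. By Proposition~\ref{prop:density},
$G\in\cG$ and $\rho_G=\rho_\gamma$. Fix $n\ge1$. Since $\gamma\le1$ and $\gamma$
commutes with $\Pi_n$,
\[
  \gamma=\Pi_n\gamma+(1-\Pi_n)\gamma\le\Pi_n\gamma+\bP_0+\dots+\bP_{n-1}.
\]
Taking partial traces and using~\eqref{eq:product} with $B=1$, we get
\[
  G\le G_{\Pi_n\gamma}+nc.
\]
With the finite rank projector $E:=\1(G>nc)$, it follows that
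\begin{equation}\label{eq:key}
  \Tr(G-nc)_+=\Tr\big(E(G-nc)E\big)\le\Tr\big(EG_{\Pi_n\gamma}E\big)
  \le\Tr(G_{\Pi_n\gamma})=\VTr(\Pi_n\gamma).
\end{equation}
This proves~\eqref{eq:inequality}.

Now let $G\in\cG$ be arbitrary, and set
\begin{equation}\label{eq:optimal}
  \gamma:=\sum_{m\ge0}\bP_m\otimes\frac{(G-mc)_+-(G-(m+1)c)_+}{c}.
\end{equation}
The sum is finite because $G$ is bounded, and each fraction lies between $0$ and
$1$. So $0\le\gamma\le1$, and $\gamma$ commutes with $\bL_2^\bA$ and all
$\fm_\bR$. By~\eqref{eq:product}, the partial traces of the terms with $m\ge n$
telescope:
\[
  G_{\Pi_n\gamma}=(G-nc)_+\qquad\text{for all }n\ge0.
\]
For $n=0$, this says $G_\gamma=G$. By Proposition~\ref{prop:density},
$\rho_\gamma=\rho_G$ and $\VTr(\gamma)=\Tr(G)<\infty$, so $\gamma\in\cP^\bA$. For
$n\ge1$, it gives equality in~\eqref{eq:key}, hence in~\eqref{eq:inequality}.

The two parts of the theorem give the two inequalities in~\eqref{eq:main}.
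\end{proof}

\begin{remark}\label{rem:comparison}
For a state written as $\gamma=\sum_n\bP_n\otimes\gamma_n$, our definitions give
$G_\gamma=c\sum_n\gamma_n$ and
\[
  \VTr(\bL_3^\bA\gamma)
  =c\sum_{n\ge0}\big(b(2n+1)\Tr(\gamma_n)+\Tr(-\Delta_1\gamma_n)\big).
\]
These are the expressions used in~\cite{GLM23}. In an eigenbasis of $G$, the
state~\eqref{eq:optimal} is the one found there by the bathtub principle.
\end{remark}

\subsection{States which do not commute with the Landau operator}
\label{ssec:noncommuting}

The next result shows that the commutation with $\bL_2^\bA$ can be dropped
from~\eqref{eq:main}. This recovers, again without a classification, the reduction
of~\cite{GCLM25} for a perpendicular field.

\begin{proposition}\label{prop:pinching}
Let $\gamma\le1$ be homogeneous with $\VTr(\gamma)<\infty$. Then
$\gamma':=\sum_n\bP_n\gamma\bP_n$ belongs to $\cP^\bA$, and has the same density and
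the same kinetic energy as $\gamma$.
\end{proposition}

\begin{proof}
We first check the well-known cyclicity of $\VTr$. If $K$ is bounded and commutes
with all $\fm_\bR$, conjugating each term by $\fm_\bR$ gives
\[
  \VTr(K^*K)=\sum_{\bR\in\Z^2}\|\1_{\Gamma+\bR}K\1_\Gamma\|_\HS^2
  =\sum_{\bR\in\Z^2}\|\1_\Gamma K\1_{\Gamma-\bR}\|_\HS^2=\VTr(KK^*).
\]
For $T$ homogeneous and $K=T^{1/2}\gamma^{1/2}$, this becomes
\begin{equation}\label{eq:cyclic}
  \VTr(T^{1/2}\gamma\,T^{1/2})=\Tr(TD),\qquad
  D:=\gamma^{1/2}\1_\Gamma\gamma^{1/2},
\end{equation}
where $D\ge0$ is trace class. If $T$ also commutes with all $\bP_n$, we
apply~\eqref{eq:cyclic} to each $T\bP_n$ and obtain
\[
  \VTr(T^{1/2}\gamma'\,T^{1/2})=\sum_n\Tr(T\bP_nD)=\Tr(TD)
  =\VTr(T^{1/2}\gamma\,T^{1/2}).
\]
The choice $T=\1_{\R^2\times I}$ shows that the densities agree. The truncations of
$\bL_2^\bA$ and of $-\partial_{x_3}^2$ show that the energies agree. Finally,
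$0\le\gamma'\le1$, and $\gamma'$ commutes with all $\bP_n$ and all $\fm_\bR$.
\end{proof}

\begin{remark}\label{rem:additive}
By~\eqref{eq:cyclic} and monotone convergence, the energy~\eqref{eq:def:energy}
equals $\Tr(TD)$ in the sense of quadratic forms, which is additive in $T$. So
applying~\eqref{eq:def:energy} directly to $T=\bL_3^\bA$ gives the same kinetic
energy as adding its two parts.
\end{remark}

\section{Electrons with spin}\label{sec:spin}

With spin, the states act on $L^2(\R^2,\C^2)\otimes L^2(\R)$, and $\rho_\gamma$ is
the total density. The kinetic energy is given by the Pauli operator
$\bP_3^\bA:=\bP_2^\bA-\partial_{x_3}^2$, where
\[
  \bP_2^\bA:=\bL_2^\bA+\begin{pmatrix}b&0\\0&-b\end{pmatrix}
  =\sum_{n\ge0}2bn\,\widetilde\bP_n,\qquad
  \widetilde\bP_n:=\begin{pmatrix}\bP_{n-1}&0\\0&\bP_n\end{pmatrix},\qquad
  \bP_{-1}:=0.
\]
For $n\ge1$, the magnetic translations are not irreducible on the range of
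$\widetilde\bP_n$, and the reduction at fixed total density
in~\cite[Section~4]{GLM23} is stated for the subclass of states
$\sum_n\widetilde\bP_n\otimes\gamma_n$. Our proof does not use irreducibility, so
it needs no such restriction. The penalization is the one found there,
\[
  F^{\rm spin}(b,g):=\frac\pi2g^2-\frac{b^2}{8\pi}
  +\frac{b^2}{2\pi}\left\{\frac{\pi g}b+\frac12\right\}
   \left(1-\left\{\frac{\pi g}b+\frac12\right\}\right).
\]

\begin{theorem}
Let $\gamma\le1$ be homogeneous on $L^2(\R^3,\C^2)$, with $\VTr(\gamma)<\infty$.
Then some $G\in\cG$ with $\rho_G=\rho_\gamma$ satisfies
\[
  \frac12\VTr(\bP_3^\bA\gamma)\ge\frac12\Tr(-\Delta_1G)+\Tr(F^{\rm spin}(b,G)).
\]
For every $G\in\cG$, some such $\gamma$ with $\rho_\gamma=\rho_G$ gives equality.
\end{theorem}

\begin{proof}
By the proof of Proposition~\ref{prop:pinching}, with $\widetilde\bP_n$ in place of
$\bP_n$, we may assume that $\gamma$ commutes with all $\widetilde\bP_n$. Define
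$G=G_\gamma$ by~\eqref{eq:def:G}, with $(e_i)$ an orthonormal basis of
$L^2(Q,\C^2)$, and set $\widetilde\Pi_n:=\sum_{m\ge n}\widetilde\bP_m$. As in
Propositions~\ref{prop:density} and~\ref{prop:energy}, we have $G\in\cG$,
$\rho_G=\rho_\gamma$, and
\[
  \frac12\VTr(\bP_3^\bA\gamma)
  =\frac12\Tr(-\Delta_1G)+b\sum_{n\ge1}\VTr(\widetilde\Pi_n\gamma).
\]
The partial trace of $1-\widetilde\Pi_n$ is the constant $c_n$, where $c_0:=0$ and
$c_n:=(2n-1)c$ for $n\ge1$. So~\eqref{eq:key} becomes
$\Tr(G-c_n)_+\le\VTr(\widetilde\Pi_n\gamma)$. This proves the inequality,
because~\eqref{eq:scalar} at $x=\frac{\pi g}b+\frac12$ gives
$F^{\rm spin}(b,g)=b\sum_{n\ge1}(g-c_n)_+$.

Given $G\in\cG$, the homogeneous operator
\[
  \gamma:=\sum_{m\ge0}\widetilde\bP_m\otimes
     \frac{(G-c_m)_+-(G-c_{m+1})_+}{c_{m+1}-c_m}\le1
\]
satisfies $G_{\widetilde\Pi_n\gamma}=(G-c_n)_+$ for all $n\ge0$. It therefore has
density $\rho_G$ and gives equality.
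\end{proof}

\begin{thebibliography}{9}

\bibitem{ELV00}
L.~Erd\H{o}s, M.~Loss, and V.~Vougalter.
Diamagnetic behavior of sums of Dirichlet eigenvalues.
\emph{Ann. Inst. Fourier}, 50:891--907, 2000.

\bibitem{FO11}
R.~L. Frank and R.~Olofsson.
Eigenvalue bounds for Schr\"odinger operators with a homogeneous magnetic field.
\emph{Lett. Math. Phys.}, 97:227--241, 2011. arXiv:1102.0329.

\bibitem{GCLM25}
C.~J. Garc\'ia-Cervera, S.~Lahbabi, and A.~Maichine.
Electronic structure models with 2D symmetries in the presence of magnetic fields.
arXiv:2509.09049, 2025.

\bibitem{GLM21}
D.~Gontier, S.~Lahbabi, and A.~Maichine.
Density functional theory for two-dimensional homogeneous materials.
\emph{Comm. Math. Phys.}, 388:1475--1505, 2021. arXiv:2102.12987.

\bibitem{GLM23}
D.~Gontier, S.~Lahbabi, and A.~Maichine.
Density functional theory for two-dimensional homogeneous materials with magnetic
fields.
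\emph{J. Funct. Anal.}, 285(9):110100, 2023.
We refer to the version arXiv:2212.00448.

\bibitem{Landau30}
L.~Landau.
Diamagnetismus der Metalle.
\emph{Z. Phys.}, 64:629--637, 1930.

\bibitem{LiYau83}
P.~Li and S.-T. Yau.
On the Schr\"odinger equation and the eigenvalue problem.
\emph{Comm. Math. Phys.}, 88:309--318, 1983.

\bibitem{LSY95}
E.~H. Lieb, J.~P. Solovej, and J.~Yngvason.
Ground states of large quantum dots in magnetic fields.
\emph{Phys. Rev. B}, 51:10646--10665, 1995.

\bibitem{Rumin11}
M.~Rumin.
Balanced distribution-energy inequalities and related entropy bounds.
\emph{Duke Math. J.}, 160:567--597, 2011. arXiv:1008.1674.

\end{thebibliography}

\end{document}
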